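\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bh}{\mathbf h}
\newcommand{\bi}{\mathbf i}
\newcommand{\bJ}{\mathbf J}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\ }

\begin{document}

\title{Boundedness of the ball multiplier on functions of product type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
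The ball multiplier is unbounded on $L^p(\R^d)$ for $p\neq2$ and $d\geq2$. We prove that, on functions of the form $f_1(x_1)\cdots f_d(x_d)$, it is bounded in every dimension, in the whole range $\frac{2d}{d+1}<p<\frac{2d}{d-1}$ of the former disc conjecture and beyond it. Curvature is not used: the estimate holds for all convex sets, and follows from a Marcinkiewicz theorem without mixed derivatives.

We deduce norm convergence of spherical partial sums of Fourier series of such functions. We also determine their critical Bochner-Riesz index for all $p$ and $d$.
\end{abstract}

\maketitle

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

\subsection{The main question}

Let $d\geq2$. The Bochner-Riesz operator of order $\lambda\geq0$ is the Fourier multiplier $m_\lambda(D)$ with symbol
$$
m_\lambda(\xi)=(1-|\xi|^2)^\lambda\,\chi_{\{|\xi|<1\}},\qquad \xi\in\R^d .
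$$
For $\lambda=0$ it is the ball multiplier, which governs the norm convergence of spherical partial sums of Fourier series. The size of its kernel suggests boundedness on $L^p$ for
\begin{equation}\label{eq:disc}
\frac{2d}{d+1}<p<\frac{2d}{d-1}.
\end{equation}
This was the disc conjecture. Fefferman \cite{F} disproved it for every $p\neq2$.

A function is of \emph{product type} if it can be written
$$
F(x)=(f_1\otimes\cdots\otimes f_d)(x)=f_1(x_1)\cdots f_d(x_d).
$$
For a bounded symbol $m$ and $1\leq p\leq\infty$, we denote by $\|m\|_{\otimes,p}$ the best constant in
\begin{equation}\label{eq:def}
\|m(D)F\|_{L^p(\R^d)}\leq C\|F\|_{L^p(\R^d)},\qquad F=f_1\otimes\cdots\otimes f_d,\quad f_j\in L^2\cap L^p(\R).
\end{equation}
When it is finite and $p<\infty$, the operator extends by continuity to all functions of product type in $L^p$.

\medskip\noindent
{\bf Question:} {\it Is the disc conjecture true for functions of product type? That is, is $\|m_0\|_{\otimes,p}$ finite in the range \eqref{eq:disc}?}
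\medskip

We shall see that the answer is yes in every dimension.

\subsection{Comparison with the radial case}

For radial functions the answer has long been known: Herz \cite{H} proved that the ball multiplier is bounded exactly in the range \eqref{eq:disc}. C\'ordoba \cite{Co} and Mockenhaupt \cite{Mo} extended this to the spaces $L^p_{\rm rad}L^2_{\rm ang}$. In these settings the operator commutes with rotations, and the problem reduces to one-dimensional kernels built from Bessel functions.

No such reduction is available for \eqref{eq:def}. Functions of product type do not form a linear space, and $m_0(D)F$ is in general not of product type. There is also no duality between $p$ and $p'$.

\subsection{Known results for functions of product type}

Igari \cite{I1} proved that $\|m_\lambda\|_{\otimes,p}$ is finite for $\lambda>0$ and $\frac{2d}{d+1}\leq p\leq2$. In the plane, Tanaka \cite{T2} obtained the same conclusion for $\lambda>0$ and $2<p<\infty$. This goes beyond the range $\frac43\leq p\leq4$ of Carleson and Sj\"olin \cite{CS}, which is optimal for general functions. The Kakeya maximal function was studied under the same hypothesis in \cite{I2,T1}. Muscalu and Oliveira \cite{MO} used it in the linear and multilinear extension problems.

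The restriction of $m_0(D)(f_1\otimes f_2)$ to the diagonal is the bilinear disc multiplier, whose range of boundedness was recently determined by Grafakos and Li \cite{GL}. That problem has a different scaling, and we shall not use its solution.

The theorems of Igari and Tanaka require $\lambda>0$. To our knowledge, the case $\lambda=0$ has remained open for every $d\geq2$ and every $p\neq2$ in the range \eqref{eq:disc}. Bounds for the dyadic shells around the sphere cannot settle it, even if they hold without any loss, since they cannot be summed.

\subsection{Main results}

Set
$$
p_-=\frac{2d}{d+1},\qquad p_+=\frac{2(d-1)}{d-2},\qquad p_*=\frac{2d}{d-2},
$$
with $p_+=p_*=\infty$ if $d=2$. Notice that $p_+>\frac{2d}{d-1}$.

\subsubsection{The case of convex sets}

\begin{thm}\label{thm:ball}
Let $d\geq2$ and $1\leq p<\infty$.
\begin{itemize}
\item If $p_-<p<p_+$, there is a constant $C_{p,d}$ such that $\|\chi_\Omega\|_{\otimes,p}\leq C_{p,d}$ for every convex set $\Omega\subset\R^d$. In particular, the disc conjecture holds for functions of product type.
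\item If $p\leq p_-$ or $p>p_*$, then $\|m_0\|_{\otimes,p}=\infty$.
\end{itemize}
\end{thm}

Thus the range for the ball is exact in the plane, where it is $\frac43<p<\infty$, and it is exact below $L^2$ in every dimension.

\subsubsection{The general case}

The only property of convex sets that we use is that they meet each line parallel to a coordinate axis in an interval. Let $\D$ be the family of the intervals $\pm[2^n,2^{n+1})$, $n\in\Z$.

\begin{df}
A measurable function $m:\R^d\to\mathbb C$ belongs to the class $\V$ if, for some constant $A$,
\begin{itemize}
\item $|m|\leq A$;
\item for every $j$ and all values of the other coordinates, the function $\xi_j\mapsto m(\xi)$ has total variation at most $A$ on each $J\in\D$.
\end{itemize}
The least such $A$ is denoted $\|m\|_\V$.
\end{df}

This is the hypothesis of the Marcinkiewicz multiplier theorem, with all the conditions on mixed differences removed. The class contains the characteristic functions of convex sets, with norm at most $2$, and those of semialgebraic sets.

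\begin{thm}\label{thm:V}
If $p_-<p<p_+$, then
\begin{equation}\label{eq:V}
\|m\|_{\otimes,p}\leq C_{p,d}\,\|m\|_\V\qquad\text{for all }m\in\V .
\end{equation}
This inequality is false if $p\leq p_-$ or $p>p_+$.
\end{thm}

\subsubsection{The case of positive order}

For $1\leq p\leq\infty$, set
$$
\lambda(p)=\max\Big\{0,\ d\Big(\frac1p-\frac12\Big)-\frac12,\ d\Big(\frac12-\frac1p\Big)-1\Big\}.
$$

\begin{thm}\label{thm:BR}
Let $d\geq2$ and $1\leq p\leq\infty$.
\begin{itemize}
\item If $\lambda>\lambda(p)$, then $\|m_\lambda\|_{\otimes,p}<\infty$.
\item If $0\leq\lambda<\lambda(p)$, then $\|m_\lambda\|_{\otimes,p}=\infty$.
\end{itemize}
\end{thm}

The cases $p\leq2$ and $d=2$ go back to Igari and Tanaka; the new case is $p>2$, $d\geq3$. For $p\geq p_*$, the index is smaller by $\frac12$ than the one needed for general functions.

\begin{rem}
For $d\geq3$, we do not decide whether $\|m_0\|_{\otimes,p}$ is finite when $p_+\leq p\leq p_*$, nor whether \eqref{eq:V} holds at $p=p_+$. These exponents lie outside the range \eqref{eq:disc}.
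\end{rem}

\subsection{Applications}

\subsubsection{Spherical sums of Fourier series}

For a function $F$ on $\T^d$, let
$$
\sigma_RF(x)=\sum_{|k|<R}\widehat F(k)e^{2\pi ik\cdot x}.
$$

\begin{cor}\label{cor:series}
Let $1\leq p<\infty$.
\begin{itemize}
\item If $p_-<p<p_+$, then $\sigma_RF\to F$ in $L^p(\T^d)$ for every $F\in L^p(\T^d)$ of product type.
\item If $p\leq p_-$ or $p>p_*$, this fails for some $F\in L^p(\T^d)$ of product type.
\end{itemize}
\end{cor}

\subsubsection{Lacunary convergence}

Let $S_R=m_0(D/R)$.

\begin{cor}\label{cor:lac}
Let $p_-<p<p_+$, and let $R_n>0$ satisfy $R_{n+1}\geq qR_n$ for some $q>1$. If $F\in L^p(\R^d)$ is of product type, then
$$
\Big\|\sup_n|S_{R_n}F|\Big\|_{L^p}\leq C_{p,d,q}\|F\|_{L^p},
$$
and $S_{R_n}F\to F$ almost everywhere.
\end{cor}

\subsection{About the proof}

When $F$ is of product type, $|\widehat F|^2d\xi$ is a product measure. We expand the symbol in the Haar basis of this measure. The piece with $N$ intervals in each direction has size $N^{-1/2}$ in $L^2$, whatever the lengths of the intervals. Square functions bound it by $N^{(d-1)/2}$ near $L^1$ and by $N^{(d-2)/2}$ near $L^\infty$. The exponents $p_-$ and $p_+$ are those at which the gain and the loss balance.

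Several ingredients come from earlier work. Bisecting an interval according to the mass of the function is the device of Christ and Kiselev \cite{CK}. Rubio de Francia's inequality was applied to symbols of finite $q$-variation by Coifman, Rubio de Francia and Semmes \cite{CRS}. Combining it with the Cauchy-Schwarz inequality in two of the frequency variables, as we do in Proposition \ref{prop:large}, is how Bernicot and Germain \cite{BG} estimate bilinear symbols supported near a curve.

For the disc in the plane, another route is to freeze $x_1$ and combine \cite{CRS} with the variation-norm Carleson theorem \cite{OSTTW}. In higher dimension this route would require a Carleson theorem for spherical sums. Our proof uses no form of Carleson's theorem.

\section{Notation and preliminaries}

\subsection{Conventions}

\begin{itemize}
\item $A\lesssim B$ means $A\leq CB$, where $C$ may depend on the dimension, the exponents and fixed cutoff functions. We write $A\sim B$ if $A\lesssim B\lesssim A$.
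\item $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, and $m(D)f=(m\widehat f\,)^\vee$.
\item A box is a product of intervals. If $Q$ is a box or an interval, $P_Q=\chi_Q(D)$.
\item We identify $\bJ=(J_1,\dots,J_d)\in\D^d$ with the box $J_1\times\cdots\times J_d$.
\item $M$ is the Hardy-Littlewood maximal operator on $\R$, and $\N=\{0,1,2,\dots\}$.
\end{itemize}

The quantity $\|m\|_{\otimes,p}$ is the norm of a $d$-linear map. By the multilinear Riesz-Thorin theorem, its logarithm is a convex function of $1/p$.

\subsection{Square functions}

\begin{prop}\label{prop:square}
The following estimates hold, with constants independent of the boxes.
\begin{itemize}
\item[(i)] If $1<r<\infty$ and $(Q_\alpha)$ are arbitrary boxes, then
$$
\Big\|\Big(\sum_\alpha|P_{Q_\alpha}G_\alpha|^2\Big)^{1/2}\Big\|_r\lesssim\Big\|\Big(\sum_\alpha|G_\alpha|^2\Big)^{1/2}\Big\|_r .
$$
\item[(ii)] If $2\leq r<\infty$ and the boxes are disjoint, then
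$$
\Big\|\Big(\sum_\alpha|P_{Q_\alpha}G|^2\Big)^{1/2}\Big\|_r\lesssim\|G\|_r .
$$
\item[(iii)] If $1<r\leq2$, $G\in L^2$, and the boxes partition $\R^d$ up to a null set, then
$$
\|G\|_r\lesssim\Big\|\Big(\sum_\alpha|P_{Q_\alpha}G|^2\Big)^{1/2}\Big\|_r .
$$
\end{itemize}
\end{prop}

The first point is classical \cite[Chapter IV]{St}. The second is due to Rubio de Francia \cite{RdF} on the line and to Journ\'e \cite{J} in higher dimension. The third is the dual of the second.

\subsection{Weights}

We shall use two facts about Muckenhoupt weights on $\R$. Let $1<p<\infty$.
\begin{itemize}
\item (Kurtz \cite{K}) Let $w\in A_p$. If $s$ is bounded by $A$ and has variation at most $A$ on each $J\in\D$, then $s(D)$ is bounded on $L^p(w)$. Its norm is controlled by $A$, $p$ and the $A_p$ constant of $w$.
\item (Coifman and Rochberg \cite{CR}) If $0<Mf<\infty$ almost everywhere and $0<\gamma<1$, then $(Mf)^\gamma\in A_1$, with a constant depending only on $\gamma$.
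\end{itemize}
Since $v\in A_1$ implies $v\in A_p$ and $v^{1-p}\in A_p$, the second fact gives
\begin{equation}\label{eq:Ap}
(Mf)^{\pm\gamma}\in A_p\ \text{ uniformly in }f,\qquad\text{for }\gamma=\tfrac12\min(1,p-1).
\end{equation}

\begin{lem}\label{lem:LP}
Let $1<p<\infty$ and $w=w_1\otimes\cdots\otimes w_d$ with $w_j\in A_p$. For $G\in L^2(\R^d)$,
$$
\|G\|_{L^p(w)}\sim\Big\|\Big(\sum_{\bJ\in\D^d}|P_\bJ G|^2\Big)^{1/2}\Big\|_{L^p(w)} .
$$
In particular, if $|b|\leq1$ and $b$ is constant on each $\bJ\in\D^d$, then $b(D)$ is bounded on $L^p(w)$. The constants depend on the weights only through their $A_p$ constants.
\end{lem}

\begin{proof}
Given signs $\epsilon^j_J$, consider the symbol $\prod_j\sum_{J}\epsilon^j_J\chi_J(\xi_j)$. By Kurtz's theorem and Fubini's theorem, the corresponding operator is bounded on $L^p(w)$, uniformly in the signs. It is also its own inverse. It remains to average over independent signs and to use Khintchine's inequality in $d$ parameters.
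\end{proof}

\section{Necessary conditions}

\begin{prop}\label{prop:nec}
Let $1\leq p\leq\infty$ and $\lambda\geq0$.
\begin{itemize}
\item[(i)] If $\|m_\lambda\|_{\otimes,p}<\infty$, then $\lambda>d(\frac1p-\frac12)-\frac12$.
\item[(ii)] If $\|m_\lambda\|_{\otimes,p}<\infty$, then $\lambda\geq d(\frac12-\frac1p)-1$.
\item[(iii)] If \eqref{eq:V} holds, then $p\leq p_+$.
\end{itemize}
\end{prop}

This contains all the negative statements in Theorems \ref{thm:ball}, \ref{thm:V} and \ref{thm:BR}.

\begin{proof}
In each case we test on $F=f\otimes\cdots\otimes f$ with $f$ in the Schwartz class.

\step{Proof of (i).}
Take $\widehat f=1$ on $[-1,1]$. Then $m_\lambda(D)F$ is the kernel
$$
c_\lambda|x|^{-\frac d2-\lambda}J_{\frac d2+\lambda}(2\pi|x|),
$$
which belongs to $L^p$ only if $\frac{d+1}2+\lambda>\frac dp$.

\step{Proof of (ii).}
We may assume $p\geq2$. Let $\beta\in C_c^\infty((0,\infty))$ be nonnegative, with $\beta(d^{-1/2})>0$. For large $L$, take $\widehat f(\xi)=e^{2\pi iL\xi^2}\beta(\xi)$. Then $\|f\|_2\sim1$, and $\|f\|_\infty\lesssim L^{-1/2}$ by van der Corput's lemma. Hence
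$$
\|F\|_p\lesssim L^{-d(\frac12-\frac1p)}.
$$
In polar coordinates,
$$
m_\lambda(D)F(0)=\int_0^1(1-r)^\lambda e^{2\pi iLr}v(r)\,dr,
$$
where $v$ is smooth, vanishes near $0$, and $v(1)>0$. By the standard endpoint asymptotics of Fourier integrals, the modulus of this integral is equivalent to $\Gamma(\lambda+1)v(1)(2\pi L)^{-1-\lambda}$. Since $m_\lambda(D)F$ has its spectrum in the unit ball, Bernstein's inequality gives $\|m_\lambda(D)F\|_p\gtrsim L^{-1-\lambda}$. Now let $L\to\infty$.

\step{Proof of (iii).}
Let $n$ be a power of $2$, and let $\epsilon_0,\dots,\epsilon_{n-1}$ be the Rudin-Shapiro signs, so that $|\sum_k\epsilon_ke^{2\pi ikx}|\leq\sqrt{2n}$. Fix a nonzero $\phi$ with $0\leq\widehat\phi\in C_c^\infty((0,1))$, and take
$$
f(x)=\phi(x)\sum_{k=0}^{n-1}\epsilon_ke^{2\pi ikx}.
$$
Then $\|F\|_p\lesssim n^{d/2}$.

Split $\Sigma=\{\bk\in\N^d:k_1+\cdots+k_d=n-1\}$ into $\Sigma^+$ and $\Sigma^-$, according to the sign of $\epsilon_{k_1}\cdots\epsilon_{k_d}$. Let $\Omega^\pm$ be the union of the cubes $\bk+[0,1)^d$ over the $\bk\in\N^d$ such that $\bk\in\Sigma^\pm$ or $k_1+\cdots+k_d<n-1$. Each of these two sets meets every axis-parallel line in an interval. Thus $m=\chi_{\Omega^+}-\chi_{\Omega^-}$ satisfies $\|m\|_\V\leq4$. Moreover,
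$$
m(D)F(x)=\phi(x_1)\cdots\phi(x_d)\sum_{\bk\in\Sigma}e^{2\pi i\bk\cdot x}.
$$
For a small constant $c$, this has modulus $\gtrsim n^{d-1}$ when $|x_1|\leq c$ and $|x_j-x_1|\leq c/n$ for all $j$. Therefore \eqref{eq:V} forces $(d-1)(1-\frac1p)\leq\frac d2$, which means $p\leq p_+$.
\end{proof}

\section{Decomposition of the symbol and study of particular exponents}
\label{sec:haar}

Throughout this section, $\|m\|_\V\leq1$ and $F=f_1\otimes\cdots\otimes f_d$, where the $f_j$ are nonzero, bounded and compactly supported. The decomposition of $m$ will depend on $F$, but the implicit constants will not.

\subsection{A Haar basis adapted to the function}

Let $d\mu_j=|\widehat{f_j}|^2d\xi_j$. This is a finite measure without atoms. It charges every nondegenerate interval, because $\widehat{f_j}$ is analytic. The product $\mu=\mu_1\otimes\cdots\otimes\mu_d$ is equal to $|\widehat F|^2d\xi$, so that for every bounded symbol $b$,
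\begin{equation}\label{eq:plancherel}
\|b(D)F\|_2=\|b\|_{L^2(\mu)} .
\end{equation}

Fix $j$ and $J\in\D$. Cut $J$ into two intervals of equal $\mu_j$-measure, and iterate. Generation $k$ consists of $2^k$ intervals $I$, each with a left half $I^-$ and a right half $I^+$. Define
$$
\HH^j_0(J)=\{\chi_J\},\qquad
\HH^j_k(J)=\{\chi_{I^+}-\chi_{I^-}:\ I\text{ of generation }k-1\}\quad(k\geq1).
$$
The set $\HH^j_k(J)$ has $n_k$ elements, where $n_0=1$ and $n_k=2^{k-1}$ for $k\geq1$. Their supports form a partition of $J$ into intervals of measure $\mu_j(J)/n_k$.

The distribution function of $\mu_j$ on $J$ carries these functions to the usual Haar system. Hence, as $J$ and $k$ vary, they form an orthogonal basis of $L^2(\mu_j)$.

For $\bk\in\N^d$ and $\bJ\in\D^d$, let $\HH_\bk(\bJ)$ be the set of products $\bh=h_1\otimes\cdots\otimes h_d$ with $h_j\in\HH^j_{k_j}(J_j)$. Set
$$
c(\bh)=\frac{\int m\,\bh\,d\mu}{\int|\bh|\,d\mu},\qquad
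m_\bk=\sum_{\bJ\in\D^d}\ \sum_{\bh\in\HH_\bk(\bJ)}c(\bh)\,\bh,\qquad
N_\bk=\max_jn_{k_j}.
$$
Then $m=\sum_\bk m_\bk$ in $L^2(\mu)$, and \eqref{eq:plancherel} gives
\begin{equation}\label{eq:expansion}
m(D)F=\sum_{\bk\in\N^d}m_\bk(D)F\qquad\text{in }L^2(\R^d).
\end{equation}
Note that $\sum_\bk N_\bk^{-\eta}<\infty$ for every $\eta>0$.

The hypothesis on $m$ enters only through the next lemma.

\begin{lem}\label{lem:coef}
Fix $\bk$, $\bJ$, an index $j$, and all the factors of $\bh\in\HH_\bk(\bJ)$ other than $h_j$. Then
\begin{equation}\label{eq:lines}
\sum_{h_j\in\HH^j_{k_j}(J_j)}|c(\bh)|\leq1 .
\end{equation}
Consequently,
\begin{equation}\label{eq:l2}
\sum_{\bh\in\HH_\bk(\bJ)}|c(\bh)|^2\leq\frac{n_{k_1}\cdots n_{k_d}}{N_\bk}\leq N_\bk^{d-1}.
\end{equation}
\end{lem}

\begin{proof}
Say $j=1$. If $k_1=0$, the sum has a single term, which is at most $\sup|m|\leq1$. If $k_1\geq1$, each $h_1$ has mean zero for $\mu_1$. For fixed $\xi'=(\xi_2,\dots,\xi_d)$, the quantity
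$$
\frac{\big|\int m(\xi_1,\xi')h_1(\xi_1)\,d\mu_1(\xi_1)\big|}{\int|h_1|\,d\mu_1}
$$
is therefore at most the oscillation of $m(\cdot,\xi')$ on the interval $\{h_1\neq0\}$. These intervals are disjoint and contained in $J_1$, so the oscillations add up to at most $1$. Averaging in $\xi'$ against $\prod_{i\geq2}|h_i|\,d\mu_i$ gives \eqref{eq:lines}.

For \eqref{eq:l2}, use $|c(\bh)|^2\leq|c(\bh)|$ and apply \eqref{eq:lines} in a direction $j$ for which $n_{k_j}=N_\bk$.
\end{proof}

\subsection{The exponent $2$}

\begin{prop}\label{prop:two}
We have $\|m_\bk(D)F\|_2\leq N_\bk^{-1/2}\|F\|_2$.
\end{prop}

\begin{proof}
By \eqref{eq:plancherel} and \eqref{eq:l2},
$$
\|m_\bk(D)F\|_2^2=\sum_\bJ\frac{\mu(\bJ)}{n_{k_1}\cdots n_{k_d}}\sum_{\bh\in\HH_\bk(\bJ)}|c(\bh)|^2\leq\frac1{N_\bk}\sum_\bJ\mu(\bJ)=\frac{\|F\|_2^2}{N_\bk}.\qedhere
$$
\end{proof}

\subsection{Exponents close to $1$}

\begin{prop}\label{prop:small}
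If $1<r\leq2$, then $\|m_\bk(D)F\|_r\lesssim N_\bk^{(d-1)/2}\|F\|_r$.
\end{prop}

\begin{proof}
For fixed $\bk$, the boxes $\{\bh\neq0\}$ partition $\R^d$ up to a null set. By Proposition \ref{prop:square} (iii),
$$
\|m_\bk(D)F\|_r\lesssim\Big\|\Big(\sum_\bJ\sum_{\bh\in\HH_\bk(\bJ)}\big|\bh(D)\big[c(\bh)P_\bJ F\big]\big|^2\Big)^{1/2}\Big\|_r .
$$
Each $\bh$ is a signed sum of at most $2^d$ characteristic functions of boxes. Proposition \ref{prop:square} (i) thus allows us to remove the operators $\bh(D)$. Using \eqref{eq:l2}, we get
$$
\|m_\bk(D)F\|_r\lesssim N_\bk^{(d-1)/2}\Big\|\Big(\sum_\bJ|P_\bJ F|^2\Big)^{1/2}\Big\|_r ,
$$
and we conclude by Lemma \ref{lem:LP} with $w=1$.
\end{proof}

\subsection{Exponents close to $\infty$}

\begin{prop}\label{prop:large}
If $2\leq r<\infty$, then $\|m_\bk(D)F\|_r\lesssim N_\bk^{(d-2)/2}\|F\|_r$.
\end{prop}

\begin{proof}
Fix $\bJ$ and $x$, and consider the vectors $z_j=\big(h(D)f_j(x_j)\big)_{h\in\HH^j_{k_j}(J_j)}$. Then
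$$
P_\bJ m_\bk(D)F(x)=\sum_{\bh\in\HH_\bk(\bJ)}c(\bh)\,z_1(h_1)\cdots z_d(h_d).
$$
Freeze $h_3,\dots,h_d$, and regard $c(\bh)$ as a matrix indexed by $(h_1,h_2)$. By \eqref{eq:lines}, its rows and columns have $\ell^1$ norm at most $1$. By Schur's test, its operator norm on $\ell^2$ is at most $1$. Summing over $h_3,\dots,h_d$ gives
$$
|P_\bJ m_\bk(D)F(x)|\leq\|z_1\|_{\ell^2}\|z_2\|_{\ell^2}\prod_{j\geq3}\|z_j\|_{\ell^1}\leq N_\bk^{(d-2)/2}\prod_{j=1}^d\|z_j\|_{\ell^2}.
$$
We square and sum over $\bJ$. The right-hand side factors, and Lemma \ref{lem:LP} yields
$$
\|m_\bk(D)F\|_r\lesssim N_\bk^{(d-2)/2}\prod_{j=1}^d\Big\|\Big(\sum_{J\in\D}\sum_{h\in\HH^j_{k_j}(J)}|h(D)f_j|^2\Big)^{1/2}\Big\|_{L^r(\R)} .
$$
Each $h(D)$ is either $P_J$ or $P_{I^+}-P_{I^-}$, and the intervals occurring in the $j$-th factor are disjoint. By Proposition \ref{prop:square} (ii), this factor is $\lesssim\|f_j\|_r$.
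\end{proof}

\subsection{A rough weighted bound}

\begin{prop}\label{prop:weight}
Let $p$ and $w$ be as in Lemma \ref{lem:LP}. Then
$$
\|m_\bk(D)F\|_{L^p(w)}\lesssim N_\bk^d\,\|F\|_{L^p(w)},
$$
with a constant depending on the weights only through their $A_p$ constants.
\end{prop}

\begin{proof}
List the elements of $\HH^j_{k_j}(J)$ as $h^j_{J,i}$, with $1\leq i\leq n_{k_j}$. For $\bi=(i_1,\dots,i_d)$, set
$$
s^j_i=\sum_{J\in\D}h^j_{J,i},\qquad
b_\bi=\sum_{\bJ\in\D^d}c\big(h^1_{J_1,i_1}\otimes\cdots\otimes h^d_{J_d,i_d}\big)\chi_\bJ .
$$
Then
$$
m_\bk=\sum_\bi b_\bi\cdot\big(s^1_{i_1}\otimes\cdots\otimes s^d_{i_d}\big),
$$
and this sum has at most $N_\bk^d$ terms. Lemma \ref{lem:LP} applies to $b_\bi$. Each $s^j_i$ is bounded by $1$ and has variation at most $4$ on every $J\in\D$, so Kurtz's theorem applies to it in the variable $x_j$.
\end{proof}

\section{Interpolation and summation of the estimates}

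We now prove \eqref{eq:V}. Together with Proposition \ref{prop:nec}, this gives Theorems \ref{thm:V} and \ref{thm:ball}. Since $m_\bk$ depends on $F$, we cannot interpolate operators. We use H\"older's inequality on level sets instead, and weights to add up the levels.

\begin{proof}[Proof of \eqref{eq:V}]
The case $p=2$ is Plancherel's theorem, so let $p\in(p_-,p_+)$, $p\neq2$. Normalize $\|m\|_\V=1$. By density, we may assume that the $f_j$ are nonzero, bounded and compactly supported.

\step{Step 1: level sets.}
For $l\in\Z$, let
$$
E_{j,l}=\{2^{l-1}<Mf_j\leq2^l\}.
$$
For each $j$, these sets partition $\R$. For $\bl\in\Z^d$, set
$$
E_\bl=\prod_jE_{j,l_j},\qquad F_\bl=F\chi_{E_\bl},\qquad a_\bl=2^{l_1+\cdots+l_d}|E_\bl|^{1/p}.
$$
Each $F_\bl$ is of product type, and $|F_\bl|\leq2^{l_1+\cdots+l_d}\chi_{E_\bl}$ almost everywhere. Only finitely many $F_\bl$ are nonzero, since $Mf_j$ is bounded above and below on the support of $f_j$. By the maximal theorem,
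\begin{equation}\label{eq:levels}
\sum_\bl a_\bl^p\lesssim\prod_j\|Mf_j\|_p^p\lesssim\|F\|_p^p .
\end{equation}
In Steps 2 and 3 we fix $\bl$ with $F_\bl\neq0$, and $(m_\bk)$ is the decomposition of Section \ref{sec:haar} adapted to $F_\bl$.

\step{Step 2: decay in $\bk$.}
We claim that, for some $\eta=\eta(p,d)>0$,
\begin{equation}\label{eq:gain}
\|m_\bk(D)F_\bl\|_p\lesssim N_\bk^{-\eta}a_\bl .
\end{equation}
Write $\frac1p=\frac{1-\theta}2+\frac\theta r$ with $0<\theta<1$ and $1<r<\infty$. Then $\|G\|_p\leq\|G\|_2^{1-\theta}\|G\|_r^\theta$ for every $G$, and $\|F_\bl\|_2^{1-\theta}\|F_\bl\|_r^\theta\leq a_\bl$.
\begin{itemize}
\item If $p<2$, Propositions \ref{prop:two} and \ref{prop:small} give \eqref{eq:gain} with $\eta=\frac12(1-\theta d)$. As $r\to1$, $\theta$ tends to $\frac2p-1$, which is less than $\frac1d$ because $p>p_-$. So $\eta>0$ for $r$ close to $1$.
\item If $p>2$, Propositions \ref{prop:two} and \ref{prop:large} give \eqref{eq:gain} with $\eta=\frac12(1-\theta(d-1))$. As $r\to\infty$, $\theta$ tends to $1-\frac2p$, which is less than $\frac1{d-1}$ because $p<p_+$. So $\eta>0$ for $r$ large.
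\end{itemize}

\step{Step 3: decay between level sets.}
Let $\bl'\in\Z^d$, and write $|\bl-\bl'|=\sum_j|l_j-l'_j|$. With $\gamma$ as in \eqref{eq:Ap}, choose
$$
w_j=(Mf_j)^{\gamma}\ \text{ if }l'_j\geq l_j,\qquad w_j=(Mf_j)^{-\gamma}\ \text{ if }l'_j<l_j .
$$
The weight $w=w_1\otimes\cdots\otimes w_d$ is comparable to a constant $W$ on $E_\bl$, and to $2^{\gamma|\bl-\bl'|}W$ on $E_{\bl'}$. Proposition \ref{prop:weight} therefore gives
\begin{equation}\label{eq:off}
\|m_\bk(D)F_\bl\|_{L^p(E_{\bl'})}\lesssim N_\bk^d\,2^{-\gamma|\bl-\bl'|/p}\,a_\bl .
\end{equation}
Take the geometric mean of \eqref{eq:gain} and \eqref{eq:off}, with weight $\tau=\frac{\eta}{2(\eta+d)}$ on the latter. With $\kappa=\tau\gamma/p>0$, this gives
$$
\|m_\bk(D)F_\bl\|_{L^p(E_{\bl'})}\lesssim N_\bk^{-\eta/2}\,2^{-\kappa|\bl-\bl'|}\,a_\bl .
$$
This bound is summable in $\bk$. By \eqref{eq:expansion} and Fatou's lemma,
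\begin{equation}\label{eq:final}
\|m(D)F_\bl\|_{L^p(E_{\bl'})}\lesssim2^{-\kappa|\bl-\bl'|}\,a_\bl .
\end{equation}

\step{Step 4: conclusion.}
The sets $E_{\bl'}$ partition $\R^d$. By \eqref{eq:final}, Young's inequality on $\Z^d$ and \eqref{eq:levels},
$$
\|m(D)F\|_p^p\lesssim\sum_{\bl'}\Big(\sum_\bl2^{-\kappa|\bl-\bl'|}a_\bl\Big)^p\lesssim\sum_\bl a_\bl^p\lesssim\|F\|_p^p .\qedhere
$$
\end{proof}

\section{Means of positive order}

In this section we prove the positive part of Theorem \ref{thm:BR}. Here the curvature of the sphere is used, through the Schr\"odinger group on the line.

\subsection{One-dimensional estimates}

Fix $\rho\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and let $U_t$ be the multiplier with symbol $e^{-2\pi it\xi^2}\rho(\xi)$. Given $T\geq1$, the norms $L^q_t$ refer to the normalized measure $dt/2T$ on $[-T,T]$.

\begin{lem}\label{lem:schr}
For every $\varepsilon>0$,
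\begin{itemize}
\item[(i)] $\|U_tf\|_{L^\infty_tL^2_x}\lesssim\|f\|_2$ and $\|U_tf\|_{L^\infty_{t,x}}\lesssim T^{1/2}\|f\|_\infty$;
\item[(ii)] $\|U_tf\|_{L^4_{t,x}}\lesssim T^\varepsilon\|f\|_4$;
\item[(iii)] $\|U_tf\|_{L^\infty_xL^2_t}\lesssim T^\varepsilon\|f\|_\infty$.
\end{itemize}
\end{lem}

\begin{proof}
The first bound in (i) is Plancherel's theorem. The second follows from $\|s^\vee\|_1\lesssim\|s\|_2^{1/2}\|s'\|_2^{1/2}$, applied to the symbol of $U_t$.

For (ii), we use the local smoothing estimate
$$
\|e^{it\partial_x^2}g\|_{L^4(\R\times[0,1])}\lesssim\|g\|_{W^{\alpha,4}(\R)},\qquad\alpha>0,
$$
which is the one-dimensional case of the main theorem of Rogers \cite{R}. Parabolic rescaling turns $U_0f$ into a function with frequencies $O(T^{1/2})$, and gives (ii) with $\varepsilon=\alpha/2$. Negative times are handled by complex conjugation.

For (iii), it suffices to consider $x=0$. Split $\rho$ into $O(\log2T)$ smooth bumps: one adapted to $|\xi|\leq2T^{-1/2}$, and others, denoted $\rho_\delta$, adapted to $\pm[\delta/2,2\delta]$ with $T^{-1/2}\leq\delta\lesssim1$. We show that each contributes $O(\|f\|_\infty)$. For the first bump, the kernel is bounded in $L^1$ uniformly in $|t|\leq T$.

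For $\rho_\delta$, two integrations by parts bound the kernel by $C\delta(\delta|y|)^{-2}$ on $|y|\geq8\delta T$. The integral of this tail is $\lesssim(\delta^2T)^{-1}\leq1$. We may thus replace $f$ by $g=f\chi_{\{|y|<8\delta T\}}$. The change of variable $\xi\mapsto\xi^2$ and Plancherel's theorem give
$$
\int_\R\Big|\int e^{-2\pi it\xi^2}\rho_\delta(\xi)\widehat g(\xi)\,d\xi\Big|^2dt\lesssim\delta^{-1}\|g\|_2^2\lesssim T\|f\|_\infty^2 ,
$$
as required.
\end{proof}

\subsection{Estimates for a shell}

There is $\psi\in C_c^\infty(\R)$, supported in $[\frac12,2]$ and depending on $\lambda$, such that
$$
m_\lambda=\sum_{L=1,2,4,\dots}L^{-\lambda}\psi_L,\qquad\psi_L(\xi)=\psi\big(L(1-|\xi|^2)\big).
$$
Theorem \ref{thm:BR} is therefore a consequence of Proposition \ref{prop:nec} and of the following bound.

\begin{prop}
For $1\leq p\leq\infty$ and $\varepsilon>0$, we have $\|\psi_L\|_{\otimes,p}\lesssim L^{\lambda(p)+\varepsilon}$.
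\end{prop}

\begin{proof}
The function $\lambda(p)$ is affine in $1/p$ between the consecutive points $1$, $p_-$, $p_*$ and $\infty$. By interpolation, it is enough to treat $p=1$, exponents slightly larger than $p_-$, $p=p_*$ and $p=\infty$.

\step{The exponent $1$.}
By the Cauchy-Schwarz inequality and Plancherel's theorem,
$$
\|\psi_L^\vee\|_1\lesssim L^{d/2}\sum_{|\alpha|\leq d}L^{-|\alpha|}\|\partial^\alpha\psi_L\|_2\lesssim L^{(d-1)/2}.
$$

\step{Exponents slightly larger than $p_-$.}
When one coordinate runs over an interval of $\D$, the quantity $|\xi|^2$ is monotone. Hence $\|\psi_L\|_\V\lesssim1$, and Theorem \ref{thm:V} gives $\|\psi_L\|_{\otimes,p}\lesssim1$.

\step{The exponents $p_*$ and $\infty$.}
Fourier inversion for $\psi$ yields
$$
\psi_L(D)F(x)=\int_\R\widehat\psi(s)e^{2\pi isL}\prod_jU_{sL}f_j(x_j)\,ds .
$$
Since $\widehat\psi$ decays rapidly,
$$
|\psi_L(D)F|\lesssim\sum_{k\geq0}2^{-kd}A_{2^kL},\qquad
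A_T(x)=\frac1{2T}\int_{-T}^T\prod_j|U_tf_j(x_j)|\,dt .
$$
It therefore suffices to prove, for every small $\varepsilon>0$, that
$$
\|A_T\|_\infty\lesssim T^{\frac d2-1+\varepsilon}\|F\|_\infty\qquad\text{and}\qquad\|A_T\|_{p_*}\lesssim T^\varepsilon\|F\|_{p_*}.
$$
For the first bound, apply Lemma \ref{lem:schr} (iii) to two factors and Lemma \ref{lem:schr} (i) to the others. This also proves the second bound if $d=2$. For $d\geq3$, we use the Riesz-Thorin theorem for mixed norms \cite{BP}.
\begin{itemize}
\item If $d=3$, then $p_*=6$. Interpolating between (ii) and (iii) gives
$$
\|U_tf\|_{L^6_xL^3_t}\lesssim T^\varepsilon\|f\|_6 .
$$
We conclude since $A_T(x)\leq\prod_j\|U_tf_j(x_j)\|_{L^3_t}$.
\item If $d\geq4$, interpolating between the $L^2$ bound in (i) and (ii), with weight $4/d$ on the latter, gives
$$
\|U_tf\|_{L^d_tL^{p_*}_x}\lesssim T^\varepsilon\|f\|_{p_*}.
$$
We conclude since $\|A_T\|_{p_*}\leq\prod_j\|U_tf_j\|_{L^d_tL^{p_*}_x}$, by the inequalities of Minkowski and H\"older.\qedhere
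\end{itemize}
\end{proof}

\section{Applications to spherical summation}

\subsection{Fourier series}

\begin{proof}[Proof of Corollary \ref{cor:series}]
Let $p_-<p<p_+$. Denote by $\Omega_R$ the union of the cubes $k+[-\frac12,\frac12)^d$ over $k\in\Z^d$ with $|k|<R$. It meets every axis-parallel line in an interval, so $\|\chi_{\Omega_R}\|_\V\leq2$.

Let $F$ be a product of trigonometric polynomials in one variable. Fix a nonzero $\phi$ with $\widehat\phi\in C_c^\infty((-\frac12,\frac12))$, and set $\Phi_\delta(x)=\prod_j\phi(\delta x_j)$ for $0<\delta\leq1$. Then $F\Phi_\delta$ is of product type, and
$$
\chi_{\Omega_R}(D)(F\Phi_\delta)=(\sigma_RF)\Phi_\delta .
$$
For every continuous periodic function $G$,
$$
\delta^{d/p}\|G\Phi_\delta\|_{L^p(\R^d)}\longrightarrow\|\phi\|_p^d\,\|G\|_{L^p(\T^d)}\qquad\text{as }\delta\to0 .
$$
Theorem \ref{thm:V} thus gives $\|\sigma_RF\|_p\lesssim\|F\|_p$, uniformly in $R$. By density this bound holds for all $F$ of product type.

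A difference $\bigotimes f_j-\bigotimes g_j$ is a sum of $d$ functions of product type, each containing a factor $f_j-g_j$. Convergence therefore follows by approximating each $f_j$ by a trigonometric polynomial.

Conversely, assume that convergence holds for all functions of product type. The uniform boundedness principle, applied to one factor after another, gives $\|\sigma_RG\|_p\leq C\|G\|_p$ for all $R$ and all such $G$. Let $F$ be a product of functions in $C_c^\infty(\R)$. For large $R$, regard $G_R(y)=F(Ry)$ as a function on $\T^d=[-\frac12,\frac12)^d$. Then
$$
\sigma_RG_R(x/R)=R^{-d}\sum_{|k|<R}\widehat F(k/R)e^{2\pi ik\cdot x/R}\longrightarrow m_0(D)F(x).
$$
Fatou's lemma gives $\|m_0(D)F\|_p\leq C\|F\|_p$. By density, $\|m_0\|_{\otimes,p}\leq C$, and Proposition \ref{prop:nec} forces $p_-<p\leq p_*$.
\end{proof}

\subsection{Lacunary radii}

\begin{proof}[Proof of Corollary \ref{cor:lac}]
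Let $\varphi$ be smooth and radial, equal to $1$ for $|\xi|\leq\frac12$ and supported in the unit ball. Set $b_n(\xi)=(m_0-\varphi)(\xi/R_n)$. This symbol is supported where $R_n/2\leq|\xi|\leq R_n$.

When one coordinate runs over an interval of $\D$, the quantity $|\xi|$ is monotone and changes by a factor at most $2$. Such a segment meets $O_q(1)$ of the supports. Hence $\|\sum_n\epsilon_nb_n\|_\V\leq C_q$ for all finite sums and all signs $\epsilon_n$. Theorem \ref{thm:V} and Khintchine's inequality give
$$
\Big\|\Big(\sum_n|b_n(D)F|^2\Big)^{1/2}\Big\|_p\leq C_{p,d,q}\|F\|_p .
$$
The function $\sup_n|\varphi(D/R_n)F|$ is controlled by the Hardy-Littlewood maximal function of $F$. The maximal inequality follows.

If all the $\widehat{f_j}$ belong to $C_c^\infty(\R)$, then $S_{R_n}F=F$ for large $n$. Almost everywhere convergence in general follows from the maximal inequality, by approximating each factor as in the previous proof.
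\end{proof}

\end{document}
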